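\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Lg}{L_{\mathrm g}}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lft}{\mathrm{left}}
\DeclareMathOperator{\diag}{diag}

\title{Optimally Scaled Linearizations and a Coefficientwise\\ Backward Stable Polynomial Eigensolver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n\times n$ matrix polynomial of degree $d$, P\'erez recently constructed up to $2(d-1)$ scaled companion pencils that amplify backward errors by $O(d^{5/2})$, provided the computed eigenvectors satisfy an unproved norm condition. We construct $d$ pencils with amplification $O(d)$ that need no such condition. Both the number of pencils and the order of the amplification are optimal in the worst case.

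We then compute the whole spectrum at once. One periodic QZ decomposition of a graded companion pencil gives $dn$ numbers that are, with multiplicities, the exact eigenvalues of a single nearby polynomial. It also gives right and left eigenvectors with small coefficientwise backward errors. In double-word arithmetic the error bounds are independent of the coefficient norms, and the cost is of the order of $s$ QZ decompositions, where $s\le d$ is the number of tropical roots.
\end{abstract}

\section{Introduction}

Consider a regular matrix polynomial
\[
P(\lambda)=\sum_{j=0}^dP_j\lambda^j,\qquad P_j\in\C^{n\times n},
\]
with $d\ge2$ and $P_0,P_d\ne0$. Counting multiplicities and eigenvalues at infinity, it has $N=dn$ eigenvalues. Its right and left eigenpairs are the nontrivial solutions of $P(\lambda)x=0$ and $y^*P(\lambda)=0$.

Two things can be asked of an eigensolver working with unit roundoff $u$. The first is local: each computed eigenpair should be exact for some $P+\Delta P$ with $\|\Delta P_j\|\le Cu\|P_j\|$ for all $j$. The second is global: the $N$ computed eigenvalues should be the spectrum of \emph{one} such polynomial, so that none is lost or repeated. Taken literally, the second request is impossible even for scalar quadratics \cite{MVD}. The accepted remedy is to measure $\Delta P_j$ against the Newton polygon of the coefficient norms \cite{TTV,TVB}. We use weights that agree with this polygon within a factor $d+1$.

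The usual method applies the QZ algorithm \cite{MS} to a linearization of $P$. Backward errors can grow in the passage from the pencil to the polynomial \cite{HLT,Tisseur}, and tropical scaling \cite{GS} limits the growth only in part of the spectrum. For quadratics, Hammarling, Munro, and Tisseur \cite{HMT} treat the case that is not heavily damped, and Zeng and Su \cite{ZS} treat the heavily damped case with two pencils.

P\'erez \cite{Perez} extends the approach of Zeng and Su to every degree. If $P$ has $s\ge2$ tropical roots, he assigns $2(s-1)$ pencils to radial regions and bounds the amplification by $O(d^{5/2})$. The bound assumes that the block from which an eigenvector is recovered is not too small, which he proves only for exact eigenvectors. He leaves open both the case of computed eigenvectors and the assembly of a complete spectrum from the different pencils.

A second line of work uses a single graded pencil. Van Barel and Tisseur \cite{TVB,VBT} prove stability results, including a global one for scalar polynomials, under the assumption that QZ commits graded backward errors. That assumption is unproved. Further analysis under graded perturbations is announced in \cite{Perez}; we have not seen it. The product algorithm of Aurentz et al.\ \cite{AMRVW} needs no such assumption, but its error bound is normwise.

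We first improve the main theorem of \cite{Perez} in its own setting. We choose the scaling from $\sum_j\|P_j\|r^j$ instead of its tropical approximation. This gives $d$ pencils such that every eigenpair computed in the assigned region with pencil backward error at most $\eps$ has polynomial backward error at most $20d\eps$ (Theorem~\ref{thm:family}). Nothing is assumed about the computed eigenvectors. For this, each pencil must omit the terms of $P$ that are negligible in its region. Section~\ref{sec:examples} shows that no bounded number of exact linearizations would do. It also shows that the factor $d$ is unavoidable, and that $d$ pencils can be necessary.

We then address the complete spectrum. For a graded companion pencil $A+\lambda BD$, perturbations of $A$ and $B$ are amplified by $O(d)$, both locally and globally (Theorems~\ref{thm:local} and~\ref{thm:global}). We \emph{force} the rounding errors to take this form by writing the diagonal matrix $D$ as a power of a better conditioned matrix and applying the periodic QZ algorithm. The resulting eigensolver meets the local request and the weighted global one for every $P$ (Theorem~\ref{thm:solver}).

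Some limitations remain. As with QZ, we take for granted that the periodic QZ iteration terminates. In plain working precision, the error bound of the eigensolver contains a factor that is at worst polynomial in $\log(1/u)$. Double-word arithmetic removes this factor, at a total cost of $O(sN^3)$ operations. We do not reach $O(N^3)$, we do not decide whether standard QZ has graded backward errors, and we report no numerical experiments.

\section{Preliminaries}

The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm. Maxima and minima of diagonal matrices are taken entrywise. Blocks are numbered from $0$. We put $\nu=\sqrt{d+1}$ and ignore overflow and underflow.

\subsection{Backward errors and tropical roots}

Let $p_j=\|P_j\|$ and $W(r)=\sum_jp_jr^j$. The coefficientwise relative backward errors of approximate eigenpairs are \cite{Tisseur}
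\[
\eta_P(\lambda,x)=\frac{\|P(\lambda)x\|}{W(|\lambda|)\|x\|},\qquad
\eta_P^{\lft}(\lambda,y)=\frac{\|y^*P(\lambda)\|}{W(|\lambda|)\|y\|}.
\]
For a pencil $L(\lambda)=\lambda X+Y$ the same formulas, with $\|Y\|+|\lambda|\|X\|$ in place of $W(|\lambda|)$, define $\eta_L$ and $\eta_L^{\lft}$.

Let $T(r)=\max_jp_jr^j$ and $\widehat p_j=\inf_{r>0}T(r)/r^j$. The points $(j,\log\widehat p_j)$ lie on the upper convex hull of the points $(j,\log p_j)$, which is the Newton polygon. The ratios $\widehat p_{j-1}/\widehat p_j$ are the tropical roots, repeated according to multiplicity. Their distinct values are denoted by $\alpha_1<\dots<\alpha_s$.

\subsection{One-sided factorizations and approximate null vectors}

We use one-sided factorizations as in \cite{HLT}, in the form of a Schur complement. This form also controls the recovered block of an \emph{approximate} null vector.

\begin{lemma}\label{lem:schur}
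Let $\K=\left[\begin{smallmatrix}\K_{00}&\K_{01}\\ \K_{10}&\K_{11}\end{smallmatrix}\right]$ be square, with $\K_{11}$ invertible and $\xi\|\K_{11}^{-1}\|\le1/2$. Put
\[
\Sigma=\K_{00}-\K_{01}\K_{11}^{-1}\K_{10},\qquad
F=\begin{bmatrix}I\\-\K_{11}^{-1}\K_{10}\end{bmatrix},\qquad
G=\begin{bmatrix}I&-\K_{01}\K_{11}^{-1}\end{bmatrix}.
\]
If $\|\K v\|\le\xi\|v\|$, then $\|v\|\le2\|F\|\|v_0\|$ and $\|\Sigma v_0\|\le2\xi\|F\|\|G\|\|v_0\|$. If $\|w^*\K\|\le\xi\|w\|$, then $\|w\|\le2\|G\|\|w_0\|$ and $\|w_0^*\Sigma\|\le2\xi\|F\|\|G\|\|w_0\|$.
\end{lemma}

\begin{proof}
The vector $v-Fv_0$ has blocks $0$ and $\K_{11}^{-1}(\K v)_1$, so its norm is at most $\|v\|/2$. Moreover, $\Sigma v_0=G\K v$. For $w$, apply this to $\K^*$.
\end{proof}

\subsection{The periodic QZ algorithm}

Let $A,B,H_1,\dots,H_m$ be $N\times N$, and let the arithmetic have unit roundoff $u_0$. We write $c$ for any quantity bounded by a polynomial in $N$ and $m$.

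The periodic QZ algorithm \cite{BGV,HL} is backward stable in each factor separately; see also \cite{BMX}. It returns upper triangular matrices $T_A,T_B,R_1,\dots,R_m$ and, to within $cu_0$, unitary matrices $U,Z_0,\dots,Z_m$ such that
\begin{equation}\label{eq:pqz}
U^*(A+\Delta A)Z_0=T_A,\quad U^*(B+\Delta B)Z_m=T_B,\quad
Z_\ell^*(H_\ell+\Delta H_\ell)Z_{\ell-1}=R_\ell .
\end{equation}
Each perturbation has Frobenius norm at most $cu_0$ times the norm of its own factor. With the customary count of $O(N)$ sweeps, the cost is $O(mN^3)$. We use no other property of the algorithm.

\section{Scaled linearizations and the eigensolver}

We define the scaling, then the family of $d$ pencils, then the graded pencil and the eigensolver built on it. The theorems stated here are proved in Section~\ref{sec:proofs}.

\subsection{Scaling weights}

Define
\[
\omega_j=\inf_{r>0}\frac{W(r)}{r^j},\qquad Q_j=\frac{P_j}{\omega_j}\quad(0\le j\le d),\qquad
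\tau_j=\frac{\omega_{j-1}}{\omega_j}\quad(1\le j\le d).
\]
Thus $\omega_j$ is the classical saddle-point bound for the $j$th coefficient of $W$. We have $\omega_0=p_0$, $\omega_d=p_d$, and, because $T\le W\le(d+1)T$,
\begin{equation}\label{eq:hull}
\|Q_j\|\le1,\qquad \omega_jr^j\le W(r),\qquad \widehat p_j\le\omega_j\le(d+1)\widehat p_j .
\end{equation}

The advantage of $\omega_j$ over $\widehat p_j$ is that it bounds an entire Horner sum, and not just each term.

\begin{lemma}\label{lem:weights}
We have $\tau_1\le\dots\le\tau_d$, and
\begin{equation}\label{eq:tails}
\sum_{i\ge j}p_ir^{i-j}\le\omega_j\quad(j\ge1,\ r\le\tau_j),\qquad
\sum_{i\le j}p_ir^{i-j}\le\omega_j\quad(j\le d-1,\ r\ge\tau_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
For $0<j<d$ the infimum defining $\omega_j$ is attained at some $r_j>0$. The inequalities $\omega_{j\pm1}r_j^{j\pm1}\le W(r_j)=\omega_jr_j^j$ give $\tau_j\le r_j\le\tau_{j+1}$. The first sum in \eqref{eq:tails} is nondecreasing in $r$, the second is nonincreasing, and both are at most $\omega_j$ at $r=r_j$. The cases $j=0$ and $j=d$ are immediate.
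\end{proof}

Each $\omega_j$ comes from a scalar minimization that is convex in $\log r$, and its relative change is at most the largest relative change in the $p_i$. We treat the numbers $\omega_j$ and $\tau_j$ as exact, as is usual for scaling parameters.

\subsection{The linearization family}

Put $g_j=(\tau_j/\tau_{j+1})^{1/2}$ for $0<j<d$, and $g_0=g_d=0$. For $1\le k\le d$, write $\mu=\lambda/\tau_k$ and
\[
\Omega_k=\{\lambda\in\C:\ g_{k-1}\le|\mu|,\ \ g_k|\mu|\le1\}.
\]
These regions cover $\C$. As in \cite{Perez,ZS}, their boundaries lie at geometric means of consecutive scales.

Let $L_k(\lambda)$ be the pencil that maps $z=(z_0,\dots,z_{d-1})$, $z_j\in\C^n$, to the vector with first block
\[
\frac1\nu\Bigl(g_{k-1}\sum_{j\le k-2}Q_jz_j+(Q_{k-1}+\mu Q_k)z_{k-1}+g_k\mu\sum_{j\ge k}Q_{j+1}z_j\Bigr)
\]
and remaining blocks
\[
\mu z_j-b_jz_{j+1}\quad(0\le j\le k-2),\qquad z_j-\mu b_jz_{j-1}\quad(k\le j\le d-1).
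\]
We call these two groups the \emph{lower} and \emph{upper chains}. Their coefficients are
\[
b_j=\frac{\tau_{j+1}}{\tau_k}\ \ (j<k-2),\qquad b_{k-2}=g_{k-1},\qquad b_k=g_k,\qquad b_j=\frac{\tau_k}{\tau_{j+1}}\ \ (j>k).
\]
For example, when $d=3$,
\[
L_2(\lambda)=\begin{bmatrix}g_1Q_0/2&(Q_1+\mu Q_2)/2&g_2\mu Q_3/2\\ \mu I&-g_1I&0\\0&-g_2\mu I&I\end{bmatrix}.
\]
Up to diagonal scalings and ordering, $L_k$ is the block Kronecker pencil with first block row $[P_0,\dots,P_{k-2},\,P_{k-1}+\lambda P_k,\,\lambda P_{k+1},\dots,\lambda P_d]$. Hence it is a strong linearization of $P$ \cite{DLPV}.

Let $\eps\ge0$ be a bound for the backward errors of the pencil eigensolver. Form $L_k^\eps$ from $L_k$ by deleting the lower chain and the unknowns $z_j$, $j\le k-2$, if $g_{k-1}<6d\eps$, and the upper chain and the unknowns $z_j$, $j\ge k$, if $g_k<6d\eps$. We recover $x=z_{k-1}$ from a right vector $z$, and we let $y$ be the first block of a left vector $w$.

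\begin{theorem}\label{thm:family}
Let $L=L_k^\eps$ and $\lambda\in\Omega_k$, and let $z,w$ be arbitrary nonzero vectors. Then
\begin{align*}
\eta_L(\lambda,z)\le\eps&\quad\Longrightarrow\quad\|z\|\le2\sqrt d\,\|x\|\quad\text{and}\quad\eta_P(\lambda,x)\le20d\eps,\\
\eta_L^{\lft}(\lambda,w)\le\eps&\quad\Longrightarrow\quad\|w\|\le2\sqrt2\,\|y\|\quad\text{and}\quad\eta_P^{\lft}(\lambda,y)\le20d\eps.
\end{align*}
If no chain has been deleted, $20$ can be replaced by $8$.
\end{theorem}

The theorem applies to every eigenpair that ordinary QZ computes in $\Omega_k$. When $s$ is much smaller than $d$, the family of \cite{Perez} has fewer pencils than ours, but with the larger and conditional bound.

\subsection{The graded companion pencil}

Following the idea of \cite{TVB}, but with the weights $\omega_j$, let $\Lg(\lambda)=A+\lambda BD$, where $D=\diag(\tau_1^{-1}I_n,\dots,\tau_d^{-1}I_n)$ and
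\begin{equation}\label{eq:AB}
A=\begin{bmatrix}Q_0/\nu&Q_1/\nu&\cdots&Q_{d-1}/\nu\\&I\\&&\ddots\\&&&I\end{bmatrix},\qquad
B=\begin{bmatrix}0&\cdots&0&Q_d/\nu\\-I\\&\ddots\\&&-I&0\end{bmatrix}.
\end{equation}
This is a scaled and reordered Frobenius companion pencil, with $\|A\|\le\sqrt2$ and $\|B\|=1$. A \emph{graded perturbation of size $\eps$} is a pencil
\[
A+\Delta A+\lambda(B+\Delta B)D,\qquad\|\Delta A\|,\|\Delta B\|\le\eps .
\]
The matching measure for residuals is given by the equilibrated matrix
\[
\widehat L(\lambda)=\Lg(\lambda)\max(I,|\lambda|D)^{-1}.
\]

\begin{theorem}\label{thm:local}
Let $\lambda\in\C$, let $k$ be the number of indices $j$ with $\tau_j\le|\lambda|$, and let $\xi\le1/(2d)$. If $v\ne0$ and $\|\widehat L(\lambda)v\|\le\xi\|v\|$, then $x=v_{\min(k,d-1)}$ is nonzero and $\eta_P(\lambda,x)\le2\sqrt2\,d\xi$. If $w\ne0$ and $\|w^*\widehat L(\lambda)\|\le\xi\|w\|$, then $y=w_0$ is nonzero and $\eta_P^{\lft}(\lambda,y)\le2\sqrt2\,d\xi$.
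\end{theorem}

\begin{theorem}\label{thm:global}
Every graded perturbation of $\Lg$ of size $\eps\le1/(8d^{3/2})$ is strictly equivalent to the companion pencil of a matrix polynomial $\widetilde P$ of grade $d$ with
\[
\|\widetilde P_j-P_j\|\le9d\eps\,\omega_j,\qquad0\le j\le d.
\]
\end{theorem}

\subsection{The eigensolver}

Choose $\kappa\ge2$, the condition number allowed for each factor, and put $\delta=\kappa u_0$. Set
\[
m=\Bigl\lceil\log_\kappa\Bigl((d+1)^2\min\{\alpha_s/\alpha_1,\ \delta^{-2(s-1)}\}\Bigr)\Bigr\rceil,\qquad
\eps=c_0\delta,\qquad\Gamma=\frac{4d}{\eps^2}.
\]
Here $c_0=c_0(N,m)\ge2\sqrt d\,(d+1)$ is a fixed polynomial. It depends only on the constants in the rounding error bounds and is chosen so that \eqref{eq:tilde} below holds. Call an index $k$, $0<k<d$, \emph{wide} if $\tau_{k+1}>\Gamma\tau_k$.

\begin{enumerate}
\item \emph{Shorten the wide gaps.} For each wide $k$, compute an SVD of $Q_k$ and move each singular value to the nearest point of $[15\sqrt d\,\eps,1]$. Let $A^\flat$ be the resulting version of $A$. Put $\tau_1^\flat=\tau_1$ and $\tau_{k+1}^\flat=\tau_k^\flat\min\{\tau_{k+1}/\tau_k,\Gamma\}$. Form $D^\flat$ from the $\tau_k^\flat$, and let $H=(D^\flat)^{1/m}$.

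\item \emph{Triangularize.} Apply the periodic QZ algorithm to $A^\flat$, $B$, and $H_1=\dots=H_m=H$. Replace any zero diagonal entry of $T_A$ or $T_B$ by $u_0$.

\item \emph{Form the eigenvalues.} Put $\mu_i=-(T_A)_{ii}/\bigl((T_B)_{ii}\prod_\ell(R_\ell)_{ii}\bigr)$. If $\mu_i$ comes $h$th in order of increasing modulus, return $\lambda_i=\mu_i\tau_k/\tau_k^\flat$, where $k=\lceil h/n\rceil$.

\item \emph{Form the eigenvectors.} For $\mu=\mu_i$, put $\zeta=|\mu|^{1/m}$ and $\beta=\max(1,\zeta\|H\|)$. Let $\mathcal C(\mu)$ map $(v^{(0)},\dots,v^{(m)})$, $v^{(\ell)}\in\C^N$, to the blocks
\[
A^\flat v^{(0)}+\frac{\mu}{|\mu|}Bv^{(m)},\qquad\beta^{-1}\bigl(v^{(\ell)}-\zeta Hv^{(\ell-1)}\bigr)\quad(1\le\ell\le m).
\]
Compute right and left null vectors of $\mathcal C(\mu)$ by substitution in the triangular factors, as described in Section~\ref{sec:main}. Let $v\in\C^N$ take its $j$th entry from $v^{(m)}$ if $\zeta H_{jj}\ge1$, and from $v^{(0)}$ otherwise. Let $w\in\C^N$ be the first block of the left null vector. Extract $x_i$ and $y_i$ from $v$ and $w$ as in Theorem~\ref{thm:local}, with $\lambda=\lambda_i$.
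\end{enumerate}

Every $\lambda_i$ is finite and nonzero, so zero and infinite eigenvalues of $P$ are returned as eigenvalues of a nearby polynomial.

\begin{theorem}\label{thm:solver}
There is a polynomial $C=C(N,m)$, independent of $P$, such that the following hold whenever $C\delta\le1$ and Step~2 terminates.
\begin{enumerate}
\item[(a)] The computed $\lambda_1,\dots,\lambda_N$ are, with multiplicities, the eigenvalues of one regular matrix polynomial $\widetilde P$ with $\|\widetilde P_j-P_j\|\le C\delta\,\omega_j$ for $0\le j\le d$.
\item[(b)] For every $i$, $\eta_P(\lambda_i,x_i)\le C\delta$ and $\eta_P^{\lft}(\lambda_i,y_i)\le C\delta$.
\end{enumerate}
Both statements remain true if the output is rounded to a format with unit roundoff at most $\delta$. Steps 1, 3, and 4 take $O(mN^3)$ operations.
\end{theorem}

In working precision we may take $u_0=u$ and $\kappa=2$. The errors are then at most $2C(N,m)u$, with $m=O\bigl(\log d+\min\{\log(\alpha_s/\alpha_1),\,s\log(1/u)\}\bigr)$.

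Double-word arithmetic has unit roundoff $u_0=O(u^2)$ and takes $O(1)$ working-precision operations per operation \cite{Dekker,JMP}. With $\kappa=1/u$ we get $u\le\delta=O(u)$, and $m\le2s-1$ as soon as $(d+1)^2u\le1$. This gives the following result.

\begin{corollary}
With double-word arithmetic, \textup{(a)} and \textup{(b)} hold with $C\delta$ replaced by $C'(N)u$, where $C'$ is a polynomial in $N$ alone and $C'(N)u\le1$ is assumed. With the customary sweep count, the method takes $O(sN^3)$ working-precision operations.
\end{corollary}

For a quadratic, $\omega_1=p_1+2\sqrt{p_0p_2}$. In the heavily damped case $p_1^2\ge p_0p_2$, we therefore have $\omega_j\le3p_j$ for all $j$, and (a) is a relative bound on all three coefficients.

\section{Backward-error amplification bounds}\label{sec:proofs}

We establish the necessary lemmas first and prove the four theorems in Section~\ref{sec:main}.

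\subsection{Chains of blocks}

Let $J$ be a set of at most $d$ consecutive integers, with a distinguished element $j_0$. For $j\ne j_0$, let $j'$ be the neighbor of $j$ on the side of $j_0$. Let $\K$ map $(v_j)_{j\in J}$ to the blocks
\begin{equation}\label{eq:chain}
\frac1\nu\sum_{j\in J}M_jv_j,\qquad\theta_j(v_j-q_jv_{j'})\quad(j\ne j_0),
\end{equation}
where $M_j\in\C^{n\times n}$ and the scalars satisfy $\theta_j\ne0$ and $|q_j|\le1$. Starting from the ends of $J$, define the Horner sums $S_j=M_j+\sum_{i:\,i'=j}q_iS_i$.

\begin{lemma}\label{lem:chain}
Suppose that $\|S_j\|\le|\theta_j|$ and $2d\xi\le|\theta_j|$ for all $j\ne j_0$. If $\|\K v\|\le\xi\|v\|$ and $x=v_{j_0}$, then
\[
\|v\|\le2\sqrt d\,\|x\|,\qquad\|S_{j_0}x\|\le2\sqrt2\,d\xi\|x\|.
\]
If $\|w^*\K\|\le\xi\|w\|$ and $y$ is the first block of $w$, then $\|w\|\le2\sqrt2\,\|y\|$ and $\|y^*S_{j_0}\|\le2\sqrt2\,d\xi\|y\|$.
\end{lemma}

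\begin{proof}
Put the unknown $v_{j_0}$ first and use the notation of Lemma~\ref{lem:schur}. Then $\K_{11}=\diag(\theta_jI)(I-E)$, where $E$ has at most one nonzero block $q_jI$ in each block row and column, and $E^{d-1}=0$. Hence $\|(I-E)^{-1}\|\le d-1$ and $\xi\|\K_{11}^{-1}\|\le1/2$.

Each block of $F$ is $I$ times a product of the $q_j$, so $\|F\|\le\sqrt d$. The identity
\[
\sum_jM_jv_j=S_{j_0}v_{j_0}+\sum_{j\ne j_0}S_j(v_j-q_jv_{j'})
\]
shows that $\Sigma=S_{j_0}/\nu$ and that $G$ has blocks $I$ and $-S_j/(\nu\theta_j)$. Thus $\|G\|^2\le1+(d-1)/\nu^2=2d/\nu^2$. Now apply Lemma~\ref{lem:schur}.
\end{proof}

\subsection{Perturbations of the graded pencil}

As in \cite{DLPV}, we will correct the polynomial null basis of the chain rows. The point is to do so in a norm adapted to the weights. Write $t_j=\omega_j\lambda^j$, so that $(\lambda/\tau_{j+1})t_j=t_{j+1}$. For a matrix polynomial $E=\sum_{l=0}^dE_lt_l$, put $\|E\|_*=\max_l\|E_l\|$.

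\begin{lemma}\label{lem:R}
There is a linear map $\R$ from $N\times n$ polynomials of grade $d$ to those of grade $d-1$ such that
\begin{enumerate}
\item[(i)] $\Lg\R E$ and $E$ agree in block rows $1,\dots,d-1$;
\item[(ii)] $\|\R E\|_*$ and $\|\lambda D\R E\|_*$ are at most $(d+1)\|E\|_*$;
\item[(iii)] block row $0$ of $\Lg\R E$ has $\|\cdot\|_*$-norm at most $2(d-1)\|E\|_*/\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_{il}$ be block $i$ of $E_l$. For $0\le j\le d-1$, define block $j$ of $\R E$ by
\[
(\R E)_j=\Bigl(\sum_{i=1}^{j}\ \sum_{l\le i}\ -\sum_{i=j+1}^{d-1}\ \sum_{l>i}\Bigr)E_{il}\,\frac{t_jt_l}{t_i}.
\]
Every exponent $j+l-i$ lies in $[0,d-1]$. For $j\ge1$, block row $j$ of $\Lg\R E$ is
\[
(\R E)_j-\frac{t_j}{t_{j-1}}(\R E)_{j-1}=\sum_lE_{jl}t_l,
\]
which proves (i).

In each term, $i$ lies between $j$ and $l$. By Lemma~\ref{lem:weights} the sequence $(\omega_j)$ is log-concave, so $t_jt_l/t_i$ is $t_k$, $k=j+l-i$, times a factor in $(0,1]$. For fixed $k$ and $l$, distinct blocks $j$ use distinct blocks $i$. Hence $E_l$ contributes at most $\|E_l\|$ to the coefficient of $t_k$, and summing over $l$ bounds $\|\R E\|_*$. Multiplication by $\lambda D$ replaces $t_j$ by $t_{j+1}$, and $i$ also lies between $j+1$ and $l$. This proves (ii).

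For (iii), $\nu$ times block row $0$ equals
\[
\sum_{i=1}^{d-1}\Bigl(\sum_{j=i}^d\ \sum_{l\le i}\ -\sum_{j=0}^{i-1}\ \sum_{l>i}\Bigr)P_jE_{il}\,\frac{\omega_l}{\omega_i}\,\lambda^{j+l-i}.
\]
Fix $i$ and an exponent $k$, and put $a=\min(i,k)$ and $b=\max(i,k)$. The terms contributing to $\lambda^k$ have $l=a+b-j$, with either $j\ge b$ or $j<a$. By the monotonicity of the $\tau_j$, we have $\omega_l\le\omega_a\tau_b^{j-b}$ in the first case and $\omega_l\le\omega_b\tau_{a+1}^{j-a}$ in the second. By \eqref{eq:tails}, the sum of $p_j\omega_l$ over each of the two ranges is at most $\omega_a\omega_b=\omega_i\omega_k$. Thus each $i$ contributes at most $2\omega_k\|E\|_*$ to the coefficient of $\lambda^k$.
\end{proof}

\subsection{Products of graded factors}

The next lemma moves errors from the inside of a product to its two ends. The idea of keeping a graded factor in the middle of a long product is familiar from \cite{Stewart}.

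\begin{lemma}\label{lem:product}
Let $H=\diag(h_1,\dots,h_N)$ with $h_1\ge\dots\ge h_N>0$. If $\|E_\ell\|_F\le\xi$ for $1\le\ell\le m$ and $m\xi\le1/20$, then
\[
(I+E_1)H\cdots(I+E_m)H=(I+E')H^m(I+E''),\qquad\|E'\|_F,\|E''\|_F\le7m\xi .
\]
\end{lemma}

\begin{proof}
For a matrix $Y$, let $Y_-$ be its strictly lower triangular part and $Y_+=Y-Y_-$. If $\|X\|_F\le1/2$, the map $Y\mapsto X-Y_-Y_+$ sends the ball $\|Y\|_F\le2\|X\|_F$ into itself. At a fixed point, $I+X=(I+Y_-)(I+Y_+)$.

We show by induction that the product of the first $\ell$ factors is $(I+E')H^\ell(I+E'')$, with $E''$ upper triangular and $\|E'\|_F,\|E''\|_F\le(1+6\xi)^\ell-1$. This bound is at most $7m\xi<1/2$, and the case $\ell=0$ is trivial.

For the inductive step, let $X=(I+E'')E_{\ell+1}(I+E'')^{-1}$. Then $\|X\|_F\le3\xi$, so $I+X=(I+Y_-)(I+Y_+)$ with $\|Y\|_F\le6\xi$. The product of $\ell+1$ factors equals
\[
(I+E')(I+H^\ell Y_-H^{-\ell})\cdot H^{\ell+1}\cdot H^{-1}(I+Y_+)(I+E'')H .
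\]
Since the $h_i$ are nonincreasing, $Y\mapsto H^\ell YH^{-\ell}$ enlarges no entry of a lower triangular matrix, and $Y\mapsto H^{-1}YH$ enlarges no entry of an upper triangular one. This completes the induction.
\end{proof}

Let $\widehat L^\flat(\mu)=(A^\flat+\mu BD^\flat)\max(I,|\mu|D^\flat)^{-1}$.

\begin{lemma}\label{lem:cyclic}
Suppose that $\|H\|\|H^{-1}\|\le\kappa$ and $m\kappa\xi\le1/2$. Let $v$ and $w$ be formed as in Step~4 from right and left unit vectors whose residuals with respect to $\mathcal C(\mu)$ are at most $\xi$. Then $v,w\ne0$, and
\[
\frac{\|\widehat L^\flat(\mu)v\|}{\|v\|},\ \frac{\|w^*\widehat L^\flat(\mu)\|}{\|w\|}\ \le\ 6m\sqrt{m+1}\,\kappa\xi .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:schur} to $\mathcal C(\mu)$, with the entries selected for $v$ as the first block of unknowns. The matrix $\K_{11}$ is a direct sum of bidiagonal matrices of order $m$, one for each coordinate $j$. Let $h=\zeta H_{jj}$, and let $V$ be the lower shift matrix. If $h<1$, the summand is $\beta^{-1}(I-hV)$, and $\beta\le\kappa$. If $h\ge1$, it is $-\beta^{-1}h(I-V^T/h)$, and $\beta\le\kappa h$. Hence $\|\K_{11}^{-1}\|\le m\kappa$.

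On the range of $F$ we have $v_j^{(\ell)}=h^\ell v_j$ in the first case and $v_j^{(\ell)}=h^{\ell-m}v_j$ in the second. Since $h^m=|\mu|D^\flat_{jj}$, it follows that $\Sigma=\widehat L^\flat(\mu)$ and $\|F\|\le\sqrt{m+1}$. Finally, $\|G\|\le1+2m\kappa\le3m\kappa$.
\end{proof}

\subsection{Wide gaps}

The following lemma allows a sufficiently wide gap in $D$ to be widened further, at the price of a small change in $B$. Its matrices are arbitrary.

\begin{lemma}\label{lem:gap}
Let $A=[A_1\ A_2]$ and $B=[B_1\ B_2]$ be square with norms at most $2$. Let $D=\diag(D_1,D_2)$ be positive diagonal and partitioned conformally, with $D_1$ of order $h$. Put $\tau_-=\|D_1^{-1}\|$ and $\tau_+=1/\|D_2\|$, and suppose that
\[
\sigma_{\min}([B_1\ A_2])\ge2\eps,\qquad\tau_+/\tau_-\ge4d/\eps^2 .
\]
Then $A+\lambda BD$ has $h$ eigenvalues with $|\lambda|\le2\tau_-/\eps$, and the others satisfy $|\lambda|\ge\eps\tau_+/2>2\tau_-/\eps$. For every $\gamma\ge1$ there is a $B'$ with $\|B'-B\|\le\eps/d$ such that the spectrum of $A+\lambda B'\diag(D_1,D_2/\gamma)$ consists of the first group, together with $\gamma$ times the second group.
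\end{lemma}

\begin{proof}
For $\|Y\|\le\eps/(2d)$, the matrix $M=[B_1+B_2Y\ \ A_2]$ has $\|M^{-1}\|\le1/\eps$. Define $Z$ and $X$ by $\left[\begin{smallmatrix}Z\\X\end{smallmatrix}\right]=-M^{-1}A_1$. Both have norm at most $2/\eps$, so $\|D_2XD_1^{-1}\|\le\eps/(2d)$. By Brouwer's theorem we may choose $Y$ with $Y=D_2XD_1^{-1}$.

Put $B'=[B_1+(1-1/\gamma)B_2Y\ \ B_2]$ and $\left[\begin{smallmatrix}V_1\\V_2\end{smallmatrix}\right]=M^{-1}B_2$. Direct multiplication gives
\[
\bigl(A+\lambda B'\diag(D_1,D_2/\gamma)\bigr)\begin{bmatrix}I&0\\X&I\end{bmatrix}
=M\begin{bmatrix}\lambda D_1-Z&\lambda V_1D_2/\gamma\\0&I+\lambda V_2D_2/\gamma\end{bmatrix}.
\]
Here $\|D_1^{-1}Z\|\le2\tau_-/\eps$ and $\|V_2D_2\|\le2/(\eps\tau_+)$. Since $B'=B$ when $\gamma=1$, all the assertions follow.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
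Let $r=|\lambda|$ and $\sigma=\max(1,|\mu|)$. As a pencil in $\mu$, $L$ has two coefficients. In each of them the first block row has norm at most $1$, and the other rows have single blocks of norm at most $1$ in distinct columns. Each coefficient therefore has norm at most $\sqrt2$. So the given vectors have relative residuals at most $\xi=2\sqrt2\,\eps$ for $\K=L(\lambda)/\sigma$.

The matrix $\K$ has the form \eqref{eq:chain} with $j_0=k-1$, and
\begin{align*}
\theta_j&=\mu/\sigma,&q_j&=b_j/\mu,&\sigma S_j&=\frac{g_{k-1}}{\omega_j}\sum_{i\le j}P_i\lambda^{i-j}&&(j\le k-2),\\
\theta_j&=1/\sigma,&q_j&=\mu b_j,&\sigma S_j&=\frac{g_k\mu}{\omega_{j+1}}\sum_{i\ge j+1}P_i\lambda^{i-j-1}&&(j\ge k).
\end{align*}
On the lower chain, $b_j\le g_{k-1}\le|\mu|$ and $r\ge\tau_{j+1}$. On the upper chain, $|\mu|b_j\le|\mu|g_k\le1$ and $r\le\tau_{j+1}$. Hence $|q_j|\le1$, and \eqref{eq:tails} gives $\|S_j\|\le|\theta_j|$. Moreover, $|\theta_j|\ge g_{k-1}$ on the lower chain and $|\theta_j|\ge g_k$ on the upper chain. On any chain that has been kept, therefore, $|\theta_j|\ge6d\eps\ge2d\xi$.

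Let $P^\eps$ be $P$ without the terms $i\le k-2$ if the lower chain was deleted, and without the terms $i\ge k+1$ if the upper chain was deleted. Then
\[
S_{j_0}=\frac{P^\eps(\lambda)}{\sigma\omega_{k-1}\lambda^{k-1}},\qquad
\sigma\omega_{k-1}r^{k-1}=\max(\omega_{k-1}r^{k-1},\omega_kr^k)\le W(r).
\]
Lemma~\ref{lem:chain} gives the two norm ratios, together with $\|P^\eps(\lambda)x\|\le8d\eps W(r)\|x\|$ and its left analogue. Finally, by \eqref{eq:tails} and \eqref{eq:hull},
\[
\sum_{i\le k-2}p_ir^i\le\frac{\tau_{k-1}}r\,\omega_{k-1}r^{k-1}\le g_{k-1}W(r),\qquad
\sum_{i\ge k+1}p_ir^i\le\frac r{\tau_{k+1}}\,\omega_kr^k\le g_kW(r).
\]
Each deleted chain thus adds at most $6d\eps$ to the backward error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Up to unimodular column factors, which do not affect the statement, $\widehat L(\lambda)$ is $\Lg(\lambda)$ with block column $j$ multiplied by $\tau_{j+1}/\lambda$ for $j<k$. Its block row $i\ge1$ is then
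\[
\frac{\tau_{i+1}}\lambda v_i-v_{i-1}\ \ (i<k),\qquad v_k-v_{k-1}\ \ (i=k),\qquad v_i-\frac\lambda{\tau_i}v_{i-1}\ \ (i>k).
\]
This is \eqref{eq:chain} with $j_0=\min(k,d-1)$, $|\theta_j|=1$, and $|q_j|\le1$. The Horner sums are $S_{j_0}=P(\lambda)/(\omega_k\lambda^k)$ and
\[
S_j=\frac{\tau_{j+1}}{\lambda\,\omega_j}\sum_{i\le j}P_i\lambda^{i-j}\ \ (j<j_0),\qquad
S_j=\frac1{\omega_j}\sum_{i\ge j}P_i\lambda^{i-j}\ \ (j>j_0).
\]
By \eqref{eq:tails}, $\|S_j\|\le1$ for $j\ne j_0$. Apply Lemma~\ref{lem:chain} and use $\omega_k|\lambda|^k\le W(|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Write the perturbed pencil as $\widetilde L=\widetilde A+\lambda\widetilde BD=\Lg+\Delta L$. Let $F$ be the block column with blocks $t_0I,\dots,t_{d-1}I$, and let $e$ be the first block column of $I_N$. Then $\Lg F=eP/\nu$ and $\|\Delta L\,F\|_*\le2\eps$.

By Lemma~\ref{lem:R}(ii), the map $E\mapsto\Delta L\,\R E$ has norm at most $2(d+1)\eps\le1/2$. Hence the equation $E=\Delta L(F-\R E)$ has a solution with $\|E\|_*\le4\eps$. For $\widetilde F=F-\R E$ we obtain
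\[
\widetilde L\widetilde F=eP/\nu-\Lg\R E+E .
\]
By Lemma~\ref{lem:R}(i), this equals $e\widetilde P/\nu$ for some $\widetilde P$ of grade $d$. By (iii),
\[
\|\widetilde P-P\|_*\le4\eps\bigl(2(d-1)+\nu\bigr)\le9d\eps ,
\]
which is the required bound on the coefficients.

It remains to prove the equivalence. Write $\widetilde F=\sum_{k=0}^{d-1}\Phi_kt_k$ and $\lambda D\widetilde F=\sum_{k=1}^d\Psi_kt_k$, and put
\[
\Phi=[\Phi_0\cdots\Phi_{d-1}],\qquad\Psi=[\Psi_1\cdots\Psi_d],\qquad
V=[\,e\ \ {-\widetilde B\Psi_1}\cdots{-\widetilde B\Psi_{d-1}}].
\]
Then $D\Phi=\Psi D$. With $\Psi_0=\Phi_d=0$, comparison of coefficients gives $\widetilde A\Phi_k+\widetilde B\Psi_k=e\widetilde P_k/(\nu\omega_k)$ for $0\le k\le d$. Consequently
\[
\widetilde L\Phi=V(A'+\lambda B'D),
\]
where $A'$ and $B'$ are given by \eqref{eq:AB} with $\widetilde P_k/\omega_k$ in place of $Q_k$. The pencil $A'+\lambda B'D$ is a scaled and reordered companion pencil of $\widetilde P$. By Lemma~\ref{lem:R}(ii), every block column of $\Phi-I$ and of $V-I$ has norm at most $(4d+6)\eps$. Since $\sqrt d\,(4d+6)\eps<1$, both $\Phi$ and $V$ are invertible.
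\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
We take $C$ large enough that $C\delta\le1$ implies all the smallness conditions used below.

\emph{The condition number of $H$.}
By \eqref{eq:hull}, $\tau_j$ is within a factor $d+1$ of $\widehat p_{j-1}/\widehat p_j$. Hence $\tau_d^\flat/\tau_1^\flat\le\tau_d/\tau_1\le(d+1)^2\alpha_s/\alpha_1$. Also, within each of the $s$ groups of equal tropical roots, the ratios $\tau_{j+1}/\tau_j$ have product at most $(d+1)^2$, while Step~1 caps the other $s-1$ ratios at $\Gamma$. Since $(d+1)^2\Gamma\le\delta^{-2}$,
\[
\tau_d^\flat/\tau_1^\flat\le(d+1)^{2s}\Gamma^{s-1}\le(d+1)^2\delta^{-2(s-1)} .
\]
The choice of $m$ now gives $\|H\|\|H^{-1}\|\le\kappa$.

\emph{The numbers $\mu_i$.}
The SVD is backward stable. Up to errors of size $cu_0$, Step~1 therefore produces for each wide $k$ a block $Q_k^\flat$ with singular values in $[15\sqrt d\,\eps,1]$ and $\|Q_k^\flat-Q_k\|\le16\sqrt d\,\eps$. We let $A^\flat$ denote the matrix with these exact blocks, so that $\|A^\flat-A\|\le16\sqrt d\,\eps$.

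We absorb into \eqref{eq:pqz} the rounding errors made in forming $A^\flat$, $B$, and $H$, and the replacement of zero diagonal entries. The errors in evaluating $\mu_i$ are absorbed as relative changes in $(T_B)_{ii}$. The computed $\mu_i$ are then exactly the eigenvalues of
\[
A^\flat+\Delta A+\mu(B+\Delta B)(H+\Delta H_m)\cdots(H+\Delta H_1).
\]
Here $H+\Delta H_\ell=(I+\Delta H_\ell H^{-1})H$ and $\|\Delta H_\ell H^{-1}\|_F\le c\delta$. Apply Lemma~\ref{lem:product} and multiply the pencil on the right by $(I+E'')^{-1}$. For a suitable polynomial $c_0$, we find that the $\mu_i$ are the eigenvalues of a regular pencil
\begin{equation}\label{eq:tilde}
\widetilde A+\mu\widetilde BD^\flat,\qquad\|\widetilde A-A^\flat\|\le\eps,\quad\|\widetilde B-B\|\le\eps .
\end{equation}

\emph{Restoring the gaps.}
Let $k$ be wide. Let $M$ consist of block columns $0,\dots,k-1$ of $B$ followed by block columns $k,\dots,d-1$ of $A^\flat$. The solution of $Mv=b$ is given by $v_{j-1}=-b_j$ for $1\le j<k$, by $v_j=b_j$ for $j>k$, and by
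\[
v_k=(Q_k^\flat)^{-1}\Bigl(\nu b_0-\sum_{k<j<d}Q_j^\flat b_j\Bigr),\qquad v_{k-1}=v_k-b_k,
\]
where $Q_j^\flat=Q_j$ if $j$ is not wide. Thus
\[
\|M^{-1}\|\le1+2\sqrt d\,\|(Q_k^\flat)^{-1}\|\le3\sqrt d\,\|(Q_k^\flat)^{-1}\|\le1/(5\eps).
\]
It follows that $\sigma_{\min}(M)\ge2\eps$ after any change of $A^\flat$ by at most $\eps$ and of $B$ by at most $2\eps$.

We may therefore apply Lemma~\ref{lem:gap} to \eqref{eq:tilde} at each wide index in turn, with $h=kn$ and $\gamma=\tau_{k+1}/(\Gamma\tau_k)$. Together, these steps change $\widetilde B$ by at most $\eps$ and turn $D^\flat$ into $D$. Each step fixes the $kn$ smallest eigenvalues and multiplies the others by $\gamma$, so it preserves their order. The final eigenvalues are the numbers $\lambda_i$ of Step~3. They belong to a graded perturbation of $\Lg$ of size at most $17\sqrt d\,\eps$.

Rounding the $\lambda_i$ is a further graded perturbation. Indeed, let $U^*(A'+\lambda B'D)Z$ be a generalized Schur form of a regular pencil, and let $DZ=Z'R$ be a QR factorization. Then $U^*B'Z'$ is upper triangular. Relative changes of size $c\delta$ in the eigenvalues are obtained by such changes in its diagonal, and these alter $B'$ by at most $c\delta\|B'\|$. Theorem~\ref{thm:global} now proves (a).

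\emph{Null vectors of $\mathcal C(\mu_i)$.}
Form the matrix of Step~4 with $T_A$, $T_B$, and $R_\ell$ in place of $A^\flat$, $B$, and $H$. It has norm $O(1)$. By \eqref{eq:pqz} and $\zeta\|H\|\le\beta$, it is unitarily equivalent to a matrix within $cu_0$ of $\mathcal C(\mu_i)$. Grouping the unknowns by coordinate makes it block upper triangular, with $N$ cyclic bidiagonal diagonal blocks of order $m+1$.

The $i$th diagonal block is singular. Its right and left null vectors are running products and quotients of its entries, so they are computed with entrywise relative errors at most $cu_0$. Extend them by block back and forward substitution. Each diagonal block is solved by a Givens QR factorization in $O(m)$ operations, with any zero pivot replaced by $u_0$. By the standard error bounds for inner products, Givens rotations, and triangular systems \cite{Higham}, every block equation is satisfied to within $cu_0$ times the norm of the whole vector.

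After transforming back, we have right and left vectors with relative residuals at most $cu_0$ for $\mathcal C(\mu_i)$, at a cost of $O(mN^2)$ each. By Lemma~\ref{lem:cyclic}, $v$ and $w$ have relative residuals at most $c\delta$ for $\widehat L^\flat(\mu_i)$.

\emph{Return to $P$.}
Let $k$ be the index used for $\lambda_i$ in Step~3, and let $1\le j\le d$. If no wide index separates $j$ from $k$, then $\lambda_i/\tau_j=\mu_i/\tau_j^\flat$. Otherwise there is a wide $a$ with $j\le a<k$ or $k\le a<j$. Lemma~\ref{lem:gap}, applied to \eqref{eq:tilde} at $a$, gives in these two cases
\[
\frac{|\lambda_i|}{\tau_j}\ge\frac{|\mu_i|}{\tau_j^\flat}\ge\frac1\eps
\qquad\text{and}\qquad
\frac{|\lambda_i|}{\tau_j}\le\frac{|\mu_i|}{\tau_j^\flat}\le\eps ,
\]
respectively. Now
\[
\widehat L(\lambda)=A\min\bigl(I,(|\lambda|D)^{-1}\bigr)+\frac\lambda{|\lambda|}B\min(I,|\lambda|D),
\]
and $\lambda_i/\mu_i>0$. Therefore $\|\widehat L(\lambda_i)-\widehat L^\flat(\mu_i)\|\le(16\sqrt d+3)\eps$, and Theorem~\ref{thm:local} gives (b). Rounding $\lambda_i$, $x_i$, and $y_i$ changes the backward errors by at most $c\delta$.
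\end{proof}

\section{Examples showing optimality}\label{sec:examples}

All three examples are scalar polynomials $p$. Then $\eta_p(\lambda)=|p(\lambda)|/W(|\lambda|)$ does not depend on the eigenvector, so the conclusions hold for every recovery rule.

Let $L(\lambda)=\lambda X+Y$ be any linearization of $p$, and put $\rho=\|Y\|/\|X\|$. Suppose $L(\lambda_0)z=0$ with $\lambda_0\ne0$ and $\|z\|=1$. Then $L(\lambda)z=(\lambda-\lambda_0)Xz$ and $\|Xz\|\le\min(\|X\|,\|Y\|/|\lambda_0|)$. Hence
\begin{equation}\label{eq:any}
\eta_L(\lambda,z)\le\frac{|\lambda-\lambda_0|}{|\lambda_0|}\cdot\frac{\min(|\lambda_0|,\rho)}{|\lambda|+\rho}.
\end{equation}

\subsection{The factor $d$}

Take $p(\lambda)=\lambda^d-1$ and $\lambda_0=1$. By \eqref{eq:any}, for $\lambda\ne1$,
\[
\frac{\eta_p(\lambda)}{\eta_L(\lambda,z)}\ge\frac{|\lambda^d-1|\,(1+|\lambda|)}{|\lambda-1|\,(1+|\lambda|^d)}\longrightarrow d\qquad(\lambda\to1).
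\]
So no linearization has amplification less than $d$, and Theorem~\ref{thm:family} is sharp up to its constant.

For the same $p$, the graded perturbation $\Delta B=\eps B$ has the roots of $(1+\eps)^d\lambda^d-1$ as its eigenvalues. As $\eps\to0$, these have backward error $(1+o(1))d\eps/2$, and $\omega_0=\omega_d=1$. The factor $d$ is therefore also necessary in Theorems~\ref{thm:local} and~\ref{thm:global}.

\subsection{The number of pencils}

Take $p(\lambda)=\prod_{j=1}^d(\lambda+R^j)$ with $R$ large, so that $W(r)=p(r)$. As $\lambda\to-R^j$,
\[
\frac{R^j\,\eta_p(\lambda)}{|\lambda+R^j|}\longrightarrow\frac12\prod_{i\ne j}\frac{|R^i-R^j|}{R^i+R^j}\ge\frac14 .
\]
Suppose that $L$ has amplification at most $C$ along a sequence of points tending to $-R^j$. Then \eqref{eq:any} forces $R^j/(4C)\le\rho\le4CR^j$. If $R>16C^2$, no pencil can do this for two different $j$. Thus any family of linearizations with amplification bounded in terms of $d$ needs $d$ members in the worst case, even for arbitrarily small pencil backward errors.

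\subsection{The need to delete negligible terms}

Take $p(\lambda)=(\lambda+R^{-1})(\lambda+R)$ with $R>1$. For every $\lambda>0$ we have $\eta_p(\lambda)=1$. For $R^{-1}\le\lambda\le R$, applying \eqref{eq:any} to the two roots gives
\[
\min_z\eta_L(\lambda,z)\le2\min(\lambda/\rho,\ \rho/\lambda).
\]
Given any $M$ linearizations of $p$, some $\lambda\in[R^{-1},R]$ differs from each of their values $\rho$ by a factor of at least $R^{1/M}$. Whichever pencil is assigned to this $\lambda$, there is a pair with pencil backward error at most $2R^{-1/M}$ and polynomial backward error $1$.

Letting $R\to\infty$ shows that no bounded number of exact linearizations has bounded amplification for all pairs of small pencil backward error. In particular, the norm condition of \cite{Perez} cannot be deduced from the normwise backward stability of the pencil eigensolver, even for $d=2$. Theorem~\ref{thm:family} avoids this obstruction by deleting negligible chains, and Theorem~\ref{thm:solver} avoids it by producing graded errors.

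\end{document}
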